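\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oN}{\overline{N}}

\title[Counting squares of Hamilton cycles]{Counting squares of Hamilton cycles in graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koml\'os, S\'ark\"ozy and Szemer\'edi confirmed for large~$n$ the conjecture of P\'osa that every $n$-vertex graph with minimum degree at least $2n/3$ contains the square of a Hamilton cycle.
We solve the corresponding counting problem asymptotically: minimum degree $(\frac23+o(1))n$ forces $(\frac13-o(1))^nn!$ squares of Hamilton cycles, and the constant~$\frac13$ is best possible.
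Unlike for Hamilton cycles, random graphs are not extremal.
We also obtain the sharp bound for $k$-th powers of Hamilton cycles at minimum degree $(1-\frac1s+o(1))n$ for every integer $s\geq 2k$.
\end{abstract}

\maketitle

\section{Introduction}

Once a degree condition is known to force a spanning subgraph, one may ask how many copies it forces.
For Dirac's condition $\delta(G)\geq\frac n2$, S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} found $c^nn!$ Hamilton cycles for some small $c>0$, and Cuckler and Kahn~\cite{CK} showed that the optimal constant is $\frac12-o(1)$.
Joos and Schrodt~\cite{JS} obtained the same constant for spanning trees of moderate maximum degree when $\delta(G)\geq(\frac12+o(1))n$.
Hypergraph analogues are due to Kwan, Safavi and Wang~\cite{KSW} and to Joos and Xie~\cite{JX}.
In all of these results the extremal count is that of a random host of the same density.

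The \emph{$k$-th power} of a cycle arises by joining all pairs of vertices at distance at most~$k$, and the second power is called the \emph{square}.
P\'osa conjectured in 1962 that $\delta(G)\geq\frac23n$ forces the square of a Hamilton cycle, and Seymour later conjectured that $\delta(G)\geq\frac k{k+1}n$ forces the $k$-th power.
Fan and Kierstead~\cite{FK} proved P\'osa's conjecture asymptotically, and Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS96,KSS98} proved both conjectures for large~$n$.

Less is known about the number of copies.
For $\delta(G)\geq(\frac k{k+1}+\eps)n$, recent counting and robustness methods~\cite{JLS,MP} give $c^nn!$ copies with a small unspecified $c>0$.
The problem of finding sharp constants for spanning structures made of larger cliques was raised, for clique factors, in~\cite{ABC,PSSS}.
To our knowledge, the optimal~$c$ for powers of Hamilton cycles was not known for any $k\geq2$.
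We determine it in the setting of P\'osa's conjecture.

\begin{theorem}\label{thm:posa}
For every $\eps\in(0,\frac13)$ and all large~$n$, every $n$-vertex graph~$G$ with $\delta(G)\geq(\frac23+\eps)n$ contains at least $(\frac13-\eps)^nn!$ squares of Hamilton cycles.
\end{theorem}

A random graph of density~$\frac23$ has $(\frac49+o(1))^nn!$ such squares in expectation, but we show below that $\frac13$ cannot be improved.
Our second result treats all powers in denser graphs. Its case $k=1$ is contained in~\cite{CK}.

\begin{theorem}\label{thm:dense}
Let $k\geq1$, $0<q\leq\frac1{2k}$ and $\eps\in(0,\frac12)$.
For all large~$n$, every $n$-vertex graph~$G$ with $\delta(G)\geq(1-q+\eps)n$ contains at least $(1-kq-\eps)^nn!$ copies of the $k$-th power of a Hamilton cycle.
\end{theorem}

To see that the bounds are sharp, let $s>k$ be an integer.
Join a clique on $\gamma n$ vertices to a balanced complete $s$-partite graph on the remaining vertices.
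This graph has minimum degree $(1-\frac1s+\frac\gamma s)n$.
In an ordering of its vertices that spans the $k$-th power of a cycle, all but $k(\gamma n+1)$ positions follow $k$ vertices from $k$ distinct classes.
This leaves $s-k$ classes for such a position.
The number of these orderings is therefore at most
\[
\binom n{\gamma n}s^{k(\gamma n+1)}(s-k)^n\,(\gamma n)!\,\Big(\big(\tfrac{(1-\gamma)n}s\big)!\Big)^s\leq\Big(1-\frac ks+O(\gamma)\Big)^nn!.
\]
So Theorem~\ref{thm:posa} is optimal, and so is Theorem~\ref{thm:dense} whenever $1/q$ is an integer.
In particular, for squares we obtain the sharp constant at every Tur\'an density $1-\frac1s$ with $s\geq3$.

Both theorems follow from entropy estimates.
A random ordered clique $(X_1,\dots,X_{k+1})$ in~$G$ is \emph{balanced} if its distribution is invariant under permuting coordinates and $X_1$ is uniform on~$V(G)$.
Up to scaling, this is a perfect fractional matching in the hypergraph of $(k+1)$-cliques.
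Define
\[
h_k(G):=\max H(X_{k+1}\mid X_1,\dots,X_k),
\]
where the maximum runs over all balanced random $(k+1)$-cliques.
The first part of the next theorem is the main new ingredient of this paper.

\begin{theorem}\label{thm:entropy}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\delta(G)\geq\frac23n$, then $h_2(G)\geq\log\frac n3$.
\item If $0<q\leq\frac1{2k}$ and $\delta(G)>(1-q)n$, then $h_k(G)\geq\log((1-kq)n)$.
\end{enumerate}
\end{theorem}

Call a pair $(q,\kappa)$ with $0<q\leq\frac1{k+1}$ and $0<\kappa\leq1$ \emph{$k$-admissible} if every graph~$F$ with $\delta(F)>(1-q)|F|$ satisfies $h_k(F)\geq\log(\kappa|F|)$.
Theorems~\ref{thm:posa} and~\ref{thm:dense} are immediate from Theorem~\ref{thm:entropy} and the following result.

\begin{theorem}\label{thm:transfer}
Let $(q,\kappa)$ be $k$-admissible and $0<\eps<\kappa$.
For all large~$n$, every $n$-vertex graph~$G$ with $\delta(G)\geq(1-q+\eps)n$ contains at least $(\kappa-\eps)^nn!$ copies of the $k$-th power of a Hamilton cycle.
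\end{theorem}

Section~\ref{sec:sketch} describes the argument informally and Section~\ref{sec:prelim} collects our tools.
Theorem~\ref{thm:entropy} is proved in Section~\ref{sec:entropy}.
Section~\ref{sec:paths} turns balanced cliques into many systems of disjoint paths, and Section~\ref{sec:counting} completes these to prove Theorem~\ref{thm:transfer}.

\section{Proof Sketch}\label{sec:sketch}

The counting scheme is the one of Joos and Schrodt~\cite{JS}, which builds on Cuckler and Kahn~\cite{CK}.
A perfect fractional matching of large entropy supplies the transition probabilities of a random walk.
Short pieces of the target are embedded one after another by this walk, entropy bounds the number of outcomes from below, and absorption finishes the embedding.

Our fractional matching lives on triangles, and the walk remembers its last two vertices.
Its entropy per step is
\[
H(X_1,X_2,X_3)-H(X_1,X_2).
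\]
Thus a fractional matching of large entropy is not sufficient: we must also bound the entropy of its edges from above.

Suppose that $n=3D$ and that $G$ is edge-minimal with $\delta(G)\geq2D$.
We give the vertices weights and pick a triangle with probability proportional to the product of its weights.
The weights are chosen so that all vertices are covered almost equally often.
Then the total weight of all triangles can be read off from the neighbourhood of any single vertex.
This neighbourhood satisfies Dirac's condition, and choosing a heaviest vertex gives $H(X_1,X_2,X_3)\geq\log(6D^3)$.
If $G$ is $2D$-regular, then $H(X_1,X_2)\leq\log(6D^2)$ and we are done.

In general, $G$ has an independent set of vertices of degree larger than $2D$.
Their surplus edges cannot be deleted, and they may increase $H(X_1,X_2)$.
We show that each surplus edge either increases the entropy of the triangle as well, or is used so rarely that it hardly contributes to $H(X_1,X_2)$.
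To make this exact, we compare the weights in one neighbourhood with an explicit perfect fractional matching of the form $ab\mapsto f_a+f_b$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Logarithms are natural, $0\log0:=0$ and $x_+:=\max\{x,0\}$.
The notation $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of~$\beta$.
For a vertex~$v$ of a graph~$G$, let $\oN(v):=V(G)\setminus N(v)$, so that $v\in\oN(v)$.
For a tuple~$Y$ of vertices, $N(Y)$ is its common neighbourhood.

\subsection{Entropy}
We use the chain rule, the fact that conditioning on a random variable does not increase entropy, and the bound $H(X)\leq\log|\operatorname{supp}X|$.
For every event~$\cE$, the chain rule gives
\begin{equation}\label{eq:split}
H(X)\leq\log2+\pr[\cE]H(X\mid\cE)+\pr[\cE^c]H(X\mid\cE^c).
\end{equation}

\subsection{Perfect fractional matchings}
Cuckler and Kahn~\cite[Theorem~1.3]{CK} proved that every $m$-vertex graph~$\Gamma$ with $\delta(\Gamma)\geq\frac m2$ has a perfect fractional matching~$\mathbf x$ with $\sum_e\mathbf x_e\log\frac1{\mathbf x_e}\geq\frac m2\log\delta(\Gamma)$.
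The distribution $\mathbf x_{ab}/m$ on ordered edges has uniform marginals and entropy at least $\log(m\delta(\Gamma))$.
Jensen's inequality thus gives the following.

\begin{lemma}\label{lem:CK}
If $\Gamma$ has $m$ vertices, $\delta(\Gamma)\geq\frac m2$ and $\ell\colon V(\Gamma)\to\bR$, then
\[
\sum_{(a,b)\colon ab\in E(\Gamma)}e^{\ell_a+\ell_b}\geq m\,\delta(\Gamma)\exp\Big(\frac2m\sum_a\ell_a\Big).
\]
\end{lemma}

\subsection{Powers of paths}
A \emph{$k$-walk} is a sequence of vertices in which any two terms at distance at most~$k$ are adjacent.
It is a \emph{$k$-path} if its terms are distinct.
We need a connecting lemma of Dudek, Reiher, Ruci\'nski and Schacht.

\begin{lemma}[\cite{DRRS}]\label{lem:connect}
For all $k\geq1$ and $\eps>0$ there are $L\in\mathbb N$ and $\beta>0$ such that the following holds for large~$n$.
If $G$ has $n$ vertices, $\delta(G)\geq(\frac k{k+1}+\eps)n$, and $Y,Y'$ are disjoint ordered $k$-cliques, then there are at least $\beta n^L$ sequences $Q\in V(G)^L$ for which $YQY'$ is a $k$-walk.
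\end{lemma}

\subsection{Azuma's inequality}
If $Z_0,\dots,Z_t$ is a submartingale whose increments have absolute value at most~$c$, then $\pr[Z_t\leq Z_0-\lambda]\leq\exp(-\lambda^2/(2tc^2))$ for all $\lambda>0$.

\section{Balanced cliques with large entropy}\label{sec:entropy}

In this section we prove Theorem~\ref{thm:entropy}.
We first construct the vertex weights and use them to deduce part~(ii).
We then study graphs that satisfy Dirac's condition, and finally prove part~(i).

\subsection{Balancing weights}
Minimising a generating polynomial over weights with product~$1$ is familiar from matrix scaling and from Gurvits' notion of capacity~\cite{Gur}.
A small penalty term ensures that the minimum is attained.

\begin{lemma}\label{lem:weights}
Let $r\geq2$ and $\eta>0$, and let $G$ be an $n$-vertex graph with $\delta(G)\geq(1-\frac1r)n$.
There is $\ell\colon V(G)\to\bR$ with $\sum_v\ell_v=0$ such that the following holds.
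Put $w_v:=e^{\ell_v}$ and choose an ordered $r$-clique $(X_1,\dots,X_r)$ with probability proportional to $\prod_iw_{X_i}$. Then
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\pr[X_1=v]\leq\frac{1+\eta}n$ for all~$v$, and $\pr[X_1=v]\leq\frac1n$ if $\ell_v\geq0$;
\item $\ex\,\ell_{X_1}\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\ell$ with sum zero, let $\Phi(\ell)$ be the sum of $\prod_ie^{\ell_{x_i}}$ over all ordered $r$-cliques $(x_1,\dots,x_r)$.
List the vertices by decreasing~$\ell$, and let $x_i$ be the first common neighbour of $x_1,\dots,x_{i-1}$.
At most $(i-1)n/r$ vertices precede~$x_i$.
So $\ell_{x_i}$ is at least the average of~$\ell$ over the $i$-th of $r$ equal, possibly fractional, segments of the list.
Hence $\sum_i\ell_{x_i}\geq0$ and $\Phi(\ell)\geq1$.

For $t>0$, the function $\log\Phi(\ell)+t\sum_v\ell_v^2$ therefore attains its minimum subject to $\sum_v\ell_v=0$.
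At the minimum, $r\,\pr[X_1=v]+2t\ell_v$ does not depend on~$v$, so
\[
\pr[X_1=v]=\frac1n-\frac{2t}r\ell_v.
\]
This gives (ii) and the second part of~(i).
Moreover, $t\sum_v\ell_v^2\leq\log\Phi(0)$.
Thus $t\ell_v\to0$ as $t\to0$, which gives the first part of~(i).
\end{proof}

As $\eta\to0$, every limit point of these distributions is balanced.
By continuity, to prove $h_{r-1}(G)\geq h$ it suffices to show that $H(X_r\mid X_1,\dots,X_{r-1})\geq h-\eta$ for all small~$\eta$.

The next argument is essentially a weighted form of the bipartite entropy bound in~\cite[Theorem~3.1]{CK}.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(ii)]
Put $\kappa:=1-kq\geq\frac12$.
Take $\eta$ so small that $(1+\eta)|\oN(v)|\leq qn$ for all~$v$, and apply Lemma~\ref{lem:weights} with $r=k+1$.
Let $Y:=(X_1,\dots,X_k)$, $W(Y):=\sum_{y\in N(Y)}w_y$ and $\lambda:=\ex\log W(Y)$.
Given~$Y$, a vertex $y\in N(Y)$ is chosen as $X_{k+1}$ with probability $w_y/W(Y)$.
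Thus
\[
H(X_{k+1}\mid Y)=\lambda-\ex\,\ell_{X_{k+1}}\geq\lambda.
\]
By the union bound, $|N(Y)|\geq\kappa n$ always, and $\pr[y\in N(Y)]\geq\kappa$ for each vertex~$y$.
Let $Y_0$ minimise~$W$ over the support of~$Y$.
Put $a:=\lambda-\log W(Y_0)\geq0$ and $b:=\max_v\ell_v\geq0$.

Suppose that $b\leq a$.
As $|N(Y_0)|\geq\frac n2$, the average of~$\ell$ on $N(Y_0)$ is at least~$-b$.
The AM--GM inequality gives $\lambda-a\geq\log(\kappa n)-b$.

Suppose that $a\leq b$, and take $y$ with $\ell_y=b$.
The variable $\lambda-\log W(Y)$ has mean zero and is at most~$a$.
So its mean conditional on $y\in N(Y)$, an event of probability at least~$\frac12$, is at least~$-a$.
Jensen's inequality gives
\[
\frac1n\geq\pr[X_{k+1}=y]=e^b\,\ex\Big[\frac{\mathbf 1_{y\in N(Y)}}{W(Y)}\Big]\geq\kappa e^{b-a-\lambda}.
\]
In both cases $\lambda\geq\log(\kappa n)$.
\end{proof}

\subsection{Graphs satisfying Dirac's condition}
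For the rest of this section we fix a positive integer~$D$ and give every vertex \emph{mass}~$1/D$.
We write $\|A\|:=|A|/D$ and $\int_A\varphi:=\frac1D\sum_{v\in A}\varphi_v$.
Similarly, $\iint_\Gamma\varphi$ is $D^{-2}$ times the sum of $\varphi(a,b)$ over all ordered pairs with $ab\in E(\Gamma)$.

Throughout this subsection, $\Gamma$ is a graph on a set~$V$ of $2D$ vertices with $\delta(\Gamma)\geq D$.
Integrals without a specified domain are over~$V$.
Define the \emph{surplus} $s_a\in[0,1)$ of a vertex~$a$ by $\|N(a)\|=1+s_a$, so that $\|\oN(a)\|=1-s_a$.

\begin{lemma}\label{lem:f}
There is $f\colon V\to\bR_{\geq0}$ such that, with $c:=\int sf$ and $\rho(a,b):=f_a+f_b$, every $a\in V$ satisfies
\begin{equation}\label{eq:f}
(1+s_a)f_a=c+\int_{\oN(a)}f
\qquad\text{and}\qquad
\int_{b\in N(a)}\rho(a,b)=1.
\end{equation}
Moreover, $\int f=1-c$ and
\begin{equation}\label{eq:moments}
\iint_\Gamma\rho=2,\qquad\iint_\Gamma\rho^2=2-2c,\qquad\iint_\Gamma(1-\rho)^2=\int s-2c.
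\end{equation}
\end{lemma}
\begin{proof}
Consider the following Markov chain on~$V$.
From~$a$, it moves with probability $\frac{1-s_a}{1+s_a}$ to a uniform vertex of $\oN(a)$, and otherwise to a uniform vertex of~$V$.
Let $\mu$ be a stationary measure with $\int\mu=1$, and set $f_a:=\mu_a/(1+s_a)$.
Stationarity is exactly the first identity in~\eqref{eq:f}, and $\int\mu=1$ says that $\int f=1-c$.
Hence
\[
\int_{b\in N(a)}\rho(a,b)=(1+s_a)f_a+\int f-\int_{\oN(a)}f=1.
\]
It follows that $\iint_\Gamma\rho=2$ and $\iint_\Gamma\rho^2=2\iint_\Gamma f_a\,\rho(a,b)=2\int f$.
The last identity follows since $\iint_\Gamma1=2+\int s$.
\end{proof}

We fix $f$, $c$ and $\rho$ as in Lemma~\ref{lem:f}.
The next lemma controls the edges on which $\rho$ is small.

\begin{lemma}\label{lem:low}
If $U\subseteq V$ is independent and $c\leq\frac1{24}$, then
\[
\iint_\Gamma(\tfrac38-\rho)_+\leq4c+\int_{V\setminus U}s.
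\]
\end{lemma}
\begin{proof}
Put $\tau:=\frac38$, $R:=V\setminus U$, $M:=\max_af_a$ and $d_a:=M-f_a\geq0$.
Note that $M\geq\frac{1-c}2>\tau$.
Every edge has an endvertex in~$R$, so the left-hand side is at most $2T$, where
\[
T:=\int_{b\in R}\int_{a\in N(b)}(\tau-f_a-f_b)_+.
\]
Only vertices~$b$ with $f_b<\tau$ contribute to~$T$.

Suppose first that $M\leq\frac58$, and let $f_b<\tau$.
Convexity in $f_a\in[0,M]$ gives $(\tau-f_a-f_b)_+\leq(\tau-f_b)d_a/M$.
By~\eqref{eq:f} and $M+f_b\leq1$,
\[
\int_{N(b)}d=(1+s_b)(M+f_b)-1\leq s_b(M+f_b).
\]
Since $(\tau-f_b)(M+f_b)\leq\tau M$, we obtain $T\leq\tau\int_Rs$, which suffices.

Now suppose that $M>\frac58$. By~\eqref{eq:f}, every vertex~$a$ satisfies
\begin{equation}\label{eq:d}
\int_{\oN(a)}d=c+d_a-s_a(M+f_a).
\end{equation}
Take $z$ with $f_z=M$ and extend $\oN(z)$ to a set~$A$ of mass~$1$.
Then $\int_Ad\leq(c-2s_zM)+s_zM\leq c$.
Let $\nu_b:=\|\oN(b)\cap A\|$.
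Integrating~\eqref{eq:d} over $a\in A$ yields
\[
\int d\nu\leq c+\int_Ad\leq2c,
\]
where $d\nu$ denotes the product $b\mapsto d_b\nu_b$.
As $\|V\setminus A\|=1$, we also have $\|N(b)\setminus A\|=s_b+\nu_b$ for every~$b$.

The integrand of~$T$ is at most $\frac\tau M\min\{d_a,d_b\}$.
So the pairs with $a\notin A$ contribute at most
\[
\frac\tau M\int_{b\in R}d_b(s_b+\nu_b)\leq\tau\int_Rs+\frac{2\tau c}M.
\]
Every~$b$ with $f_b<\tau$ has $d_b>\frac14$.
These vertices therefore have mass at most $4c$ inside~$A$, and at most $1+4c\leq\frac76$ in total.
So the pairs with $a\in A$ contribute at most $\frac76\cdot\frac{\tau c}M$.
Since $\tau/M<\frac35$, we conclude that $2T\leq\frac34\int_Rs+\frac{19}5c$.
\end{proof}

For $\rho\geq0$ and $\sigma>0$, define
\[
\chi(\rho,\sigma):=\rho^2-2\rho+\sigma-\rho\log\sigma
\qquad\text{and}\qquad
\omega(\sigma):=(1-e^{-1}-2\sigma)_+.
\]

\begin{lemma}\label{lem:numeric}
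We have $\chi(\rho,\sigma)\geq0$ and $3\chi(\rho,\sigma)+\omega(\sigma)\geq(1-\rho)^2-(\frac38-\rho)_+$.
\end{lemma}
\begin{proof}
Minimising over~$\sigma$ gives $\chi\geq\rho(\rho-1-\log\rho)\geq0$.
Let $E:=3\chi+\omega-(1-\rho)^2$.
Using $\omega\geq0$ and $\omega\geq1-e^{-1}-2\sigma$, respectively, and minimising over~$\sigma$, we obtain
\begin{align*}
E&\geq q_0(\rho):=2\rho^2-\rho-1-3\rho\log\rho,\\
E&\geq q_1(\rho):=2\rho^2-\rho-e^{-1}-3\rho\log(3\rho).
\end{align*}
Both functions have second derivative $4-3/\rho$.
So they are concave on $[0,\frac34]$ and convex afterwards.
As $q_0(1)=q_0'(1)=0$, we have $q_0\geq0$ on $[\frac34,\infty)$.
Furthermore,
\[
q_1(0)>-0.368,\qquad q_1(0.18)>-0.151,\qquad q_0(0.18)>-0.190,\qquad q_0(\tfrac38)>0.009.
\]
By concavity, $q_1(\rho)\geq\rho-\frac38$ on $[0,0.18]$, $q_0(\rho)\geq\rho-\frac38$ on $[0.18,\frac38]$, and $q_0\geq0$ on $[\frac38,\frac34]$.
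\end{proof}

We can now strengthen Lemma~\ref{lem:CK}, which in our setting says that the quantity~$J$ below is nonnegative.
The surplus of an independent set must either increase~$J$ or produce edges of small weight.

\begin{lemma}\label{lem:link}
Let $U\subseteq V$ be independent, let $\ell\colon V\to\bR$ and put $w:=e^\ell$. Define
\[
Z_\Gamma:=\iint_\Gamma w_aw_b,\qquad J:=\log\frac{Z_\Gamma}2-\int\ell,\qquad\sigma(a,b):=\frac{2w_aw_b}{Z_\Gamma}.
\]
Then $6J+\iint_\Gamma\omega(\sigma)\geq\int_Us$.
\end{lemma}
\begin{proof}
The second identity in~\eqref{eq:f} gives $-\iint_\Gamma\rho\log\sigma=2J$.
Together with $\iint_\Gamma\sigma=2$ and~\eqref{eq:moments}, this shows that
\begin{equation}\label{eq:J}
J=c+\frac12\iint_\Gamma\chi(\rho,\sigma)\geq c.
\end{equation}
Each $u\in U$ has $U\subseteq\oN(u)$, so $\int_Us\leq\|U\|(1-\|U\|)\leq\frac14$.
Thus we are done if $c\geq\frac1{24}$.
Otherwise \eqref{eq:J}, Lemma~\ref{lem:numeric}, \eqref{eq:moments} and Lemma~\ref{lem:low} give
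\begin{align*}
6J+\iint_\Gamma\omega(\sigma)
&\geq6c+\iint_\Gamma(1-\rho)^2-\iint_\Gamma(\tfrac38-\rho)_+\\
&\geq6c+\Big(\int s-2c\Big)-\Big(4c+\int_{V\setminus U}s\Big)=\int_Us.\qedhere
\end{align*}
\end{proof}

\subsection{Triangles}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(i)]
Replacing every vertex by three independent copies preserves the degree condition.
A balanced triangle in this blow-up projects to a balanced triangle in~$G$, and the conditional entropy drops by at most $\log3$.
So we may assume that $n=3D$.
Deleting edges does not increase~$h_2$, so we may also assume that $G$ is edge-minimal with $\delta(G)\geq2D$.

Define $t_v\in[0,1)$ by $\|N(v)\|=2+t_v$.
By minimality, $U:=\{v\colon t_v>0\}$ is independent.
Let $S:=\int_{V(G)}t$.
Since $U\subseteq\oN(u)$ for all $u\in U$, we have $S\leq\|U\|(1-\|U\|)\leq\frac14$.

Apply Lemma~\ref{lem:weights} with $r=3$ and some $\eta>0$.
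Let $Z$ be $D^{-3}$ times the sum of $w_aw_bw_c$ over all ordered triangles, and put $g:=\log(Z/6)$.
Lemma~\ref{lem:weights}(ii) gives
\[
H(X_1,X_2,X_3)=\log(D^3Z)-3\,\ex\,\ell_{X_1}\geq\log(6D^3)+g.
\]
For an edge~$ab$, we have $\pr[X_1=a,X_2=b]=p(a,b)/(6D^2)$, where
\[
p(a,b):=\frac{6w_aw_b}Z\int_{N(a)\cap N(b)}w.
\]
Let $\psi(p):=p\log p-p+1\geq0$ and $\Psi:=\iint_G\psi(p)$.
Since $\iint_Gp=6$ and $\iint_G1=6+S$,
\[
H(X_1,X_2)=\log(6D^2)-\frac16\iint_Gp\log p=\log(6D^2)+\frac{S-\Psi}6.
\]
Hence $H(X_3\mid X_1,X_2)\geq\log D+g+\frac16(\Psi-S)$, and it suffices to prove
\begin{equation}\label{eq:goal}
6g+\Psi\geq S-6\eta.
\end{equation}

Choose a vertex~$x$ that maximises $\ell_x+t_x/6$, and call the maximum~$\lambda$.
Then $\lambda\geq0$, as $\ell$ has sum zero.
For the same reason,
\begin{equation}\label{eq:mean}
\int_{N(x)}\ell=-\int_{\oN(x)}\ell\geq-(1-t_x)\lambda+\frac16\int_{\oN(x)}t.
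\end{equation}
Let $\Gamma:=G[N(x)]$ and $Z_\Gamma:=\iint_\Gamma w_aw_b$. Then
\begin{equation}\label{eq:marginal}
\pr[X_1=x]=\frac{w_xZ_\Gamma}{DZ}.
\end{equation}

\emph{Case 1: $x\in U$.}
By~\eqref{eq:marginal} and Lemma~\ref{lem:weights}(i), we have $g+\eta\geq\ell_x+\log(Z_\Gamma/2)$.
The graph~$\Gamma$ has $(2+t_x)D$ vertices and minimum degree at least $(1+t_x)D$, so Lemma~\ref{lem:CK} applies to it.
Moreover, $U\subseteq\oN(x)$.
With~\eqref{eq:mean} we obtain
\begin{align*}
g+\eta&\geq\lambda-\frac{t_x}6+\log\frac{(2+t_x)(1+t_x)}2+\frac2{2+t_x}\Big(\frac S6-(1-t_x)\lambda\Big)\\
&\geq-\frac{t_x}6+\log(1+t_x)+\Big(1-\frac{t_x}2\Big)\frac S6\geq\frac S6.
\end{align*}
The last step uses $\log(1+t_x)\geq t_x/2$ and $S\leq\frac14$.
As $\Psi\geq0$, this proves~\eqref{eq:goal}.

\emph{Case 2: $x\notin U$.}
Now $\ell_x=\lambda\geq0$ is the maximum of~$\ell$.
So~\eqref{eq:marginal} and Lemma~\ref{lem:weights}(i) give $Z\geq3w_xZ_\Gamma$.
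The graph~$\Gamma$ has $2D$ vertices and minimum degree at least~$D$.
Each vertex~$a$ of~$\Gamma$ has at most $(1-t_a)D$ non-neighbours in~$\Gamma$, so its surplus there satisfies $s_a\geq t_a$.
Define $J$ and~$\sigma$ as in Lemma~\ref{lem:link}. By~\eqref{eq:mean},
\begin{equation}\label{eq:g}
g\geq\ell_x+\log\frac{Z_\Gamma}2=\lambda+\int_{N(x)}\ell+J\geq J+\frac16\int_{\oN(x)}t.
\end{equation}

Every edge~$ab$ of~$\Gamma$ has an endvertex outside~$U$, so its common neighbourhood in~$G$ has mass at most~$2$.
No vertex is heavier than~$x$. Therefore
\[
p(a,b)\leq\frac{6w_aw_b\cdot2w_x}{3w_xZ_\Gamma}=2\sigma(a,b).
\]
The tangent to the convex function~$\psi$ at $e^{-1}$ gives $\psi(p)\geq1-e^{-1}-p$.
Hence $\psi(p)\geq\omega(\sigma)$ on the edges of~$\Gamma$, and $\Psi\geq\iint_\Gamma\omega(\sigma)$.
We apply Lemma~\ref{lem:link} to the independent set $U\cap N(x)$ and use~\eqref{eq:g} to get
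\[
6g+\Psi\geq\int_{\oN(x)}t+\int_{U\cap N(x)}s\geq S.
\]
This proves~\eqref{eq:goal}.
\end{proof}

\section{Well-behaved random paths}\label{sec:paths}

A balanced clique defines a stationary random $k$-walk.
We first show that a short walk of this kind can be made self-avoiding at almost no cost.
As in~\cite{JS}, we condition on a likely event.
We need no bounds on individual transition probabilities, because large entropy already makes repetitions unlikely.

\begin{lemma}\label{lem:piece}
Suppose $\frac1n\ll\frac1m\ll\kappa,\frac1k$, where $\kappa\leq1$.
Let $F$ be an $n$-vertex graph with $h_k(F)\geq\log(\kappa n)$.
Then there is a random $k$-path~$P$ on $m$ vertices in~$F$ such that $H(P)\geq m\log(\kappa n)-1$ and $\pr[v\in P]\leq\frac{m+1}n$ for all~$v$.
\end{lemma}
\begin{proof}
Let $(X_1,\dots,X_{k+1})$ attain $h_k(F)$.
Extend it to $X=(X_1,\dots,X_m)$ by drawing each new vertex from the distribution of the last coordinate given the first~$k$, applied to the preceding $k$ vertices.
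By symmetry, every $k+1$ consecutive terms have the original distribution.
So $X$ is a $k$-walk and each $X_i$ is uniform.
Also $H(X_i\mid X_1,\dots,X_{i-1})\geq h_k(F)$ for all~$i$; for $i\leq k$ this uses symmetry and the monotonicity of entropy under conditioning.
Hence $H(X)\geq m\log(\kappa n)$.

Let $\cE$ be the event that the $X_i$ are distinct, and let $\theta:=\pr[\cE^c]$.
At most $m^2n^{m-1}$ sequences have a repeated vertex, so~\eqref{eq:split} yields
\[
(1-\theta)\big(m\log n-H(X\mid\cE)\big)+\theta\log\frac n{m^2}\leq m\log\frac1\kappa+\log2.
\]
Both terms on the left are nonnegative.
The second shows that $\theta\to0$ as $n\to\infty$.
The first then shows that $H(X\mid\cE)\geq m\log(\kappa n)-1$.
Let $P$ be $X$ conditioned on~$\cE$.
Then $\pr[v\in P]\leq\frac m{(1-\theta)n}\leq\frac{m+1}n$.
\end{proof}

Next we iterate Lemma~\ref{lem:piece}.
The paths cover the vertices almost uniformly, so the degree condition survives.

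\begin{lemma}\label{lem:iterate}
Let $(q,\kappa)$ be $k$-admissible and suppose $\frac1n\ll\frac1m\ll\gamma\ll\eps,\kappa,\frac1k$.
Let $G$ be an $n$-vertex graph and let $V_0\subseteq V(G)$ have size $n_0\geq\frac n2$.
Suppose that every vertex of~$G$ has at least $(1-q+\frac\eps2)n_0$ neighbours in~$V_0$.
Put $t:=\lfloor(n_0-\gamma n)/m\rfloor$ and $n_i:=n_0-im$.

Then there are at least $\kappa^ne^{-t-1}n_0!/n_t!$ sequences $(P_1,\dots,P_t)$ of disjoint $m$-vertex $k$-paths in $G[V_0]$ such that every vertex of~$G$ has at least $(1-q+\frac\eps4)n_t$ neighbours in the uncovered part of~$V_0$.
\end{lemma}
\begin{proof}
Call a set $V'$ \emph{good} if every vertex of~$G$ has at least $(1-q+\frac\eps4)|V'|$ neighbours in~$V'$.
If $i<t$ and $V_i$ is good, then $h_k(G[V_i])\geq\log(\kappa n_i)$.
In this case we draw $P_{i+1}$ in $G[V_i]$ according to Lemma~\ref{lem:piece}, and set $V_{i+1}:=V_i\setminus V(P_{i+1})$.
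If $V_i$ is not good, we stop and let all later paths be empty.
The process \emph{succeeds} if $V_0,\dots,V_t$ are all good.

Fix $v\in V(G)$ and let $Y_i:=|N(v)\cap V_i|/n_i$.
While the process runs,
\[
Y_{i+1}-Y_i=\frac{mY_i-|N(v)\cap V(P_{i+1})|}{n_{i+1}}.
\]
This has absolute value at most $\frac m{\gamma n}$ and conditional expectation at least $-\frac1{\gamma n}$.
So $Y_i+\frac i{\gamma n}$, frozen when the process stops, is a submartingale with increments at most $\frac{2m}{\gamma n}$ in absolute value.
We have $Y_0\geq1-q+\frac\eps2$ and $\frac t{\gamma n}\leq\frac1{\gamma m}\leq\frac\eps8$.
By Azuma's inequality and a union bound over $v$ and~$i$, the process fails with probability at most
\[
n^2\exp\Big(-\frac{\eps^2\gamma^2n}{512m}\Big)\leq n^{-3}.
\]

Let $B$ be the number of successful outcomes, and put $\Lambda:=\sum_{i<t}(m\log(\kappa n_i)-1)\leq n\log n$.
The chain rule and~\eqref{eq:split} give
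\[
(1-n^{-3})\Lambda\leq H(P_1,\dots,P_t)\leq\log2+\log B+n^{-3}t\log(n^m+1).
\]
Hence $\log B\geq\Lambda-1$.
The claim follows since $n_i^m\geq n_i!/n_{i+1}!$ and $\kappa^{tm}\geq\kappa^n$.
\end{proof}

\section{Counting powers of Hamilton cycles}\label{sec:counting}

It remains to join the paths and to include the uncovered vertices.
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, which was first applied to P\'osa's problem by Levitt, S\'ark\"ozy and Szemer\'edi~\cite{LSS}.
These steps involve linearly many vertices, so we count the choices in each of them.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $L$ and $\beta$ be given by Lemma~\ref{lem:connect} for $k$ and $\eps/5$, where we may assume $\beta\leq\eps$.
Choose
\[
\tfrac1n\ll\tfrac1m\ll\gamma\ll\alpha\ll\beta,\tfrac1L,\eps,\kappa,\tfrac1k.
\]

\emph{Step 1: an absorbing path.}
A $k$-path on $2k$ vertices \emph{absorbs}~$v$ if it lies in~$N(v)$.
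In this case $v$ can be inserted between its two middle vertices, and the result is again a $k$-path.

Choose $j:=\lfloor\alpha n\rfloor$ disjoint $k$-paths on $2k$ vertices one after another, each uniformly among those available.
Any $k+1$ vertices have at least $2\eps n$ common neighbours.
So at every step and for every~$v$, at least $(\eps n)^{2k}$ available paths absorb~$v$.
In particular, the chosen path absorbs~$v$ with conditional probability at least $\eps^{2k}$.
By Azuma's inequality, with probability at least~$\frac12$ every vertex is absorbed by at least $\eps^{2k}j/2$ of the chosen paths.
Each outcome has probability at most $(\eps n)^{-2kj}$.
Hence at least $\frac12(\eps n)^{2kj}$ outcomes have this property.

Join consecutive paths by Lemma~\ref{lem:connect}.
Since $\alpha\ll\beta,\frac1L,\frac1k$, each time at least $\beta n^L/2$ of the connecting sequences consist of distinct unused vertices.
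This gives a $k$-path~$A$ on $a:=2kj+L(j-1)$ vertices, for which we have at least $(\beta n/2)^a$ choices.

\emph{Step 2: the main paths.}
As $a\leq\eps n/2$, Lemma~\ref{lem:iterate} applies with $V_0:=V(G)\setminus V(A)$.
Let $t$ be as in that lemma and put $u:=n_t$, so that $\gamma n\leq u<\gamma n+m$.
We get at least $\kappa^ne^{-t-1}(n-a)!/u!$ choices of $(P_1,\dots,P_t)$.
For each of them, every vertex has at least $(1-q+\frac\eps4)u$ neighbours in the set~$W$ of the $u$ uncovered vertices.

\emph{Step 3: connecting.}
We join $A,P_1,\dots,P_t$ cyclically through~$W$.
For each of the $t+1$ connections, apply Lemma~\ref{lem:connect} to the graph induced by~$W$ and the two relevant end cliques.
The connections use only $L(t+1)\leq2Ln/m$ vertices in total.
So each time at least $\beta u^L/2\geq(\gamma^2n)^L$ sequences consist of distinct unused vertices of~$W$.

\emph{Step 4: absorbing.}
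Insert the remaining vertices of~$W$, in a fixed order, into distinct paths from Step~1 that absorb them.
Each vertex has at least $\eps^{2k}j/2-u\geq\gamma^2n$ options.
Thus Steps~3 and~4 together offer at least $(\gamma^2n)^u$ choices.

Starting at the first vertex of~$A$, we obtain an ordering of~$V(G)$ that spans the $k$-th power of a Hamilton cycle.
All our choices can be recovered from this ordering and the set of positions inserted in Step~4.
The size of this set is fixed and at most~$u$.
So each ordering arises at most $\binom nu\leq(e/\gamma)^u$ times.
Since $n^{a+u}(n-a)!/u!\geq n!$, the number of distinct orderings is at least
\[
\Big(\frac\beta2\Big)^a\kappa^ne^{-t-1}\Big(\frac{\gamma^3}e\Big)^un!\geq\Big(\kappa-\frac\eps2\Big)^nn!.
\]
Each copy of the $k$-th power of a Hamilton cycle corresponds to $2n$ orderings, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:posa} and~\ref{thm:dense}]
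By Theorem~\ref{thm:entropy}, the pair $(\frac13,\frac13)$ is $2$-admissible, and $(q,1-kq)$ is $k$-admissible whenever $0<q\leq\frac1{2k}$.
Apply Theorem~\ref{thm:transfer}.
\end{proof}

\section{Conclusion}

Just above P\'osa's threshold, the minimum number of squares of Hamilton cycles is $(\frac13+o(1))^nn!$.
More generally, for every integer $s\geq3$, the minimum just above degree $(1-\frac1s)n$ is $(1-\frac2s+o(1))^nn!$.

For $k\geq3$, our results do not reach Seymour's threshold.
We conjecture that $(q,1-kq)$ is $k$-admissible for all $q\leq\frac1{k+1}$.
By Theorem~\ref{thm:transfer}, this entropy inequality alone would give the sharp bound $(\frac1{k+1}-o(1))^nn!$.
Our proof for $k=2$ uses that the degrees determine the number of edges, and they do not determine the number of larger cliques.

Two questions remain even for squares.
We have not removed the term $\eps n$ from the degree condition, and we do not know the optimal constant when $\delta(G)/n$ lies strictly between two consecutive Tur\'an densities.

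\end{document}
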